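\documentclass[a4paper,10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newcommand{\la}{\lambda}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\textbf{A short proof of the eigenvalue enclosure for\\
non-self-adjoint discrete Dirac operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of the eigenvalue enclosure of Cassano,
Ibrogimov, Krej\v{c}i\v{r}\'{\i}k and \v{S}tampach for one-dimensional
discrete Dirac operators with complex $\ell^1$-potentials. It consists of a
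rescaling, a telescoping sum and the Cauchy--Schwarz inequality in $\CC^2$,
and it treats discrete and embedded eigenvalues at once. As complements, we
recover their $\ell^p$-bounds and determine where, off the essential
spectrum, their improved $\ell^1$-bound is attained.
\end{abstract}

\section{Introduction}

\subsection{Motivation and state of the art}
Abramov, Aslanyan and Davies~\cite{AAD} showed that the $L^1$-norm of a
complex potential controls the position of the eigenvalues of a
Schr\"odinger operator on the line. Analogous bounds were found for the
Dirac operator on the line in~\cite{CLT} and for the Schr\"odinger operator
on $\ZZ$ in~\cite{IS}. The Dirac operator on $\ZZ$ was treated by Cassano,
Ibrogimov, Krej\v{c}i\v{r}\'{\i}k and \v{S}tampach~\cite{CIKS}, whose main
theorem also covers eigenvalues embedded in the essential spectrum.

Their proof, the only one we know of in the literature, has three
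ingredients:
($\alpha$)~the matrix-valued kernel of the free resolvent, with estimates of
its diagonal and off-diagonal blocks;
($\beta$)~the Birman--Schwinger principle, with a polar decomposition of the
potential and a Hilbert--Schmidt bound;
($\gamma$)~a separate argument for embedded eigenvalues, in which $\la$ is
replaced by $\la+\ii\varepsilon$ and the growth of a weighted resolvent is
controlled as $\varepsilon\to0^+$.
General tools can shorten this scheme. An abstract Birman--Schwinger
principle that includes embedded eigenvalues is given in~\cite{HK}, and the
argument of Frank and Simon~\cite[Prop.~3.1]{FS} avoids~($\beta$) by
estimating the eigenfunction itself. Both take a resolvent estimate such
as~($\alpha$) as input, and both reach embedded eigenvalues by a limit from
the resolvent set.

The proof below uses none of ($\alpha$), ($\beta$), ($\gamma$). We multiply
the two components of the eigenvector by $\sqrt{\la+m}$ and $\sqrt{\la-m}$
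and interlace them, which turns the free Dirac system into one scalar
recurrence with constant coefficients. Since the eigenvector tends to zero,
this recurrence can be summed for every complex $\la$. The factor
$|\la+m|+|\la-m|$ in the enclosure is the cost of passing to the scalar
sequence and back.

The individual devices are not new. Bounding a norm of the eigenfunction by
a multiple of itself is the strategy of~\cite{FS}. The scalar
identity~\eqref{green} is the classical Green formula for the discrete
Laplacian (see \cite[Chp.~1]{Teschl} and~\cite{IS}), and we sum it as one
does in deriving the Volterra equation for Jost solutions
(see~\cite{EG}). Rescaling even and odd terms is a familiar way to handle
recurrences of period two. Our observation is that together they give the
theorem of~\cite{CIKS}, with its exact constant, for arbitrary matrix
potentials.

\subsection{Mathematical model}
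We write $|\cdot|$ for the Euclidean norm on $\CC^2$ and for the operator
norm on $\CC^{2\times2}$. For a sequence $a=(a_n)_{n\in\ZZ}$ of numbers,
vectors or matrices, $\|a\|_p\in[0,\infty]$ is the $\ell^p$-norm of
$(|a_n|)_{n\in\ZZ}$.

Fix $m\geq0$. The free Dirac operator acts in $\cH:=\ell^2(\ZZ,\CC^2)$ by
\begin{equation}\label{D0}
 (D_0\psi)_n:=
 \begin{pmatrix} y_n-y_{n-1}-mx_n\\ x_n-x_{n+1}+my_n\end{pmatrix},
 \qquad \psi_n=\begin{pmatrix}x_n\\y_n\end{pmatrix}.
\end{equation}
This is the block matrix \cite[Eq.~(1.4)]{CIKS} written out by rows. It is
bounded and self-adjoint, and
$\sigma(D_0)=\{\la\mid\la^2-m^2\in[0,4]\}$. A bounded sequence $V=(v_n)$ of
complex $2\times2$ matrices acts by $(V\psi)_n:=v_n\psi_n$, and we set
$D_V:=D_0+V$.

\subsection{Main results}
The purpose of the paper is to give a new proof of the following theorem.

\begin{Theorem}[{\cite[Thm.~1]{CIKS}}]\label{thm:main}
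If $V\in\ell^1(\ZZ,\CC^{2\times2})$, then every eigenvalue $\la\in\CC$ of
$D_V$ satisfies
\begin{equation}\label{enclosure}
 |\la^2-m^2|\,|\la^2-m^2-4|\leq\bigl(|\la+m|+|\la-m|\bigr)^2\|V\|_1^2.
\end{equation}
\end{Theorem}

The same substitution gives the other three enclosure theorems
of~\cite{CIKS}. To state them, fix $\la\notin\sigma(D_0)$ and let $k$ be the
solution of $\la^2=m^2+2-k-k^{-1}$ with $0<|k|<1$. Put
\begin{equation}\label{T01}
 T_0:=\frac{1}{k^{-1}-k}
 \begin{pmatrix}\la-m&1-k\\1-k&\la+m\end{pmatrix},\qquad
 T_1:=\frac{k}{k^{-1}-k}
 \begin{pmatrix}\la-m&1-k\\1-k^{-1}&\la+m\end{pmatrix},
\end{equation}
and
\begin{gather*}
 h_q:=\Bigl(|T_0|^q+\frac{2|T_1|^q}{1-|k|^q}\Bigr)^{1/q}
 \quad(1\leq q<\infty),\qquad h_\infty:=\max\{|T_0|,|T_1|\},\\
 c:=\frac{|\la+m|+|\la-m|}{\sqrt{|\la^2-m^2|\,|\la^2-m^2-4|}},
 \qquad \delta:=\dist(\la,\sigma(D_0)).
\end{gather*}

\begin{Theorem}[{\cite[Thms.~2--4]{CIKS}}]\label{thm:p}
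Let $1\leq p\leq\infty$, $1/p+1/q=1$ and $V\in\ell^p(\ZZ,\CC^{2\times2})$.
If $\la\in\sigma(D_V)\setminus\sigma(D_0)$, then
\begin{equation}\label{pbounds}
 h_q\|V\|_p\geq1,\qquad
 c^{1/p}\delta^{-1/q}\|V\|_p\geq1,\qquad
 h_\infty^{1/p}\delta^{-1/q}\|V\|_p\geq1.
\end{equation}
\end{Theorem}

By \cite[Thm.~5]{CIKS}, the bound $h_\infty\|V\|_1\geq1$ is attained when
$|T_0|\geq|T_1|$. The remaining case was left open there. Working with the
maximum of the eigenvector settles it.

\begin{Theorem}\label{thm:opt}
A point $\la\notin\sigma(D_0)$ is an eigenvalue of some $D_V$ with
$h_\infty\|V\|_1=1$ if and only if $|T_0|\geq|T_1|$.
\end{Theorem}

\subsection{Organization of the paper}
Sections~\ref{sec:scalar} and~\ref{sec:main} contain the whole proof of
Theorem~\ref{thm:main} and rely on no outside result. The two complements,
Theorems~\ref{thm:p} and~\ref{thm:opt}, are proved in Sections~\ref{sec:p}
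and~\ref{sec:opt}.

\section{The scalar inequality}\label{sec:scalar}

\begin{Lemma}\label{lem}
Let $z\in\CC$, let $(u_j)_{j\in\ZZ}$ be a complex sequence tending to zero
as $j\to\pm\infty$, and put $g_j:=u_{j+1}+u_{j-1}-zu_j$. Then
\[
 |z^2-4|^{1/2}\,\|u\|_\infty\leq\|g\|_1.
\]
\end{Lemma}

\begin{proof}
Write $z=w+w^{-1}$ with $0<|w|\leq1$. Then
\[
 w^jg_j=w^j(u_{j+1}-wu_j)-w^{j-1}(u_j-wu_{j-1}).
\]
Since $u_j\to0$, summation gives $\sum_{j\geq1}w^jg_j=wu_0-u_1$, and by
reflection $\sum_{j\geq1}w^jg_{-j}=wu_0-u_{-1}$. These two sums and $g_0$
add up to $(2w-z)u_0=(w-w^{-1})u_0$. Shifting the index, we obtain
\begin{equation}\label{green}
 (w-w^{-1})\,u_n=\sum_{j\in\ZZ}w^{|j|}g_{n+j},\qquad n\in\ZZ.
\end{equation}
The claim follows because $|w|\leq1$ and $(w-w^{-1})^2=z^2-4$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Let $\la\in\CC$, $\psi\in\cH$ and $f:=(D_0-\la)\psi$, with components
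$\psi_n=(x_n,y_n)^T$ and $f_n=(f_n^1,f_n^2)^T$. Choose $a,b\in\CC$ with
$a^2=\la+m$ and $b^2=\la-m$, and set
\[
 z:=ab,\qquad S:=|a|^2+|b|^2,\qquad
 u_{2n}:=(-1)^na\,x_n,\qquad u_{2n+1}:=(-1)^nb\,y_n.
\]
The sequence $u$ tends to zero at $\pm\infty$. By~\eqref{D0}, the sequence
$g$ of Lemma~\ref{lem} is
\begin{equation}\label{g}
\begin{aligned}
 g_{2n}&=(-1)^nb\,(y_n-y_{n-1}-a^2x_n)=(-1)^nb\,f_n^1,\\
 g_{2n+1}&=(-1)^na\,(x_n-x_{n+1}-b^2y_n)=(-1)^na\,f_n^2,
\end{aligned}
\end{equation}
so $\|g\|_1\leq\sqrt S\,\|f\|_1$ by the Cauchy--Schwarz inequality in
$\CC^2$. Moreover,
\begin{equation}\label{back}
 z\psi_n=(-1)^n(b\,u_{2n},\,a\,u_{2n+1})^T,
\end{equation}
so $|z|\,\|\psi\|_\infty\leq\sqrt S\,\|u\|_\infty$. Lemma~\ref{lem} joins
these two estimates into
\begin{equation}\label{apriori}
 |z|\,|z^2-4|^{1/2}\,\|\psi\|_\infty\leq S\,\|f\|_1.
\end{equation}
If $D_V\psi=\la\psi$ with $\psi\neq0$, then $f=-V\psi$ and hence
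$\|f\|_1\leq\|V\|_1\|\psi\|_\infty$. Cancel $\|\psi\|_\infty$ and square.
As $z^2=\la^2-m^2$ and $S=|\la+m|+|\la-m|$, the result
is~\eqref{enclosure}.\qed

\begin{Remark}
Square summability was used only to know that $\psi_n\to0$. Neither the
self-adjointness nor the spectrum of $D_0$ played any role. Thus
\eqref{enclosure} holds for every $m\in\CC$, whenever $D_V\psi=\la\psi$ has
a non-zero solution tending to zero at $\pm\infty$.
\end{Remark}

\subsection{Proof of Theorem~\ref{thm:p}}\label{sec:p}
Keep the notation above, with $\la\notin\sigma(D_0)$, and let
$R:=(D_0-\la)^{-1}$, so that $\|R\|=\delta^{-1}$. Now $z\notin[-2,2]$, so
$|w|<1$, and $z^2=2+w^2+w^{-2}$ shows that $k=-w^2$. Substituting
\eqref{green} and~\eqref{g} into~\eqref{back} gives, for $f\in\cH$,
\begin{equation}\label{kernel}
 (Rf)_n=\sum_{j\in\ZZ}T_jf_{n+j},\qquad
 T_j:=\frac{(-1)^j}{z(w-w^{-1})}
 \begin{pmatrix}
 b^2w^{|2j|}&zw^{|2j+1|}\\ zw^{|2j-1|}&a^2w^{|2j|}
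 \end{pmatrix}.
\end{equation}
This agrees with~\eqref{T01}, because $zw=1-k$ and $zw^{-1}=1-k^{-1}$. For
$j\geq1$ we have $T_j=T_{-j}^T=k^{j-1}T_1$. Hence $h_q$ is the
$\ell^q$-norm of $(T_j)_{j\in\ZZ}$.

Since $\la\in\sigma(D_V)$, the operator $1+RV=R(D_V-\la)$ is not
invertible. If $p=\infty$, the Neumann series shows that
$\|R\|\,\|V\|_\infty\geq1$. This gives~\eqref{pbounds}, since
$\delta^{-1}=\|R\|\leq h_1$ by~\eqref{kernel}.

If $p<\infty$, then $V$ is compact, and the Fredholm alternative provides a
non-zero $\psi\in\cH$ with $\psi=-RV\psi$. By H\"older's inequality,
\begin{equation}\label{max}
 |\psi_n|\leq\sum_{j\in\ZZ}|T_{j-n}|\,|v_j|\,|\psi_j|
 \leq h_q\|V\|_p\|\psi\|_\infty,\qquad n\in\ZZ,
\end{equation}
which proves the first bound in~\eqref{pbounds}.

For the other two we use the Riesz--Thorin theorem for vector-valued
sequences \cite[Thm.~2.2.1]{HNVW}, in the following form. If a linear map
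satisfies $\|Rf\|_2\leq A\|f\|_2$ and $\|Rf\|_\infty\leq B\|f\|_1$, then for
$0\leq\theta\leq1$
\[
 \|Rf\|_s\leq A^{1-\theta}B^\theta\|f\|_r,\qquad
 \frac1r=\frac{1+\theta}2,\quad\frac1s=\frac{1-\theta}2.
\]
Here $A=\delta^{-1}$, and we may take $B=c$ by~\eqref{apriori} or
$B=h_\infty$ by~\eqref{kernel}. For $\theta=1/p$ we have $1/r=1/p+1/s$, so
\[
 \|\psi\|_s\leq\delta^{-1/q}B^{1/p}\|V\psi\|_r
 \leq\delta^{-1/q}B^{1/p}\|V\|_p\|\psi\|_s.
\]
As $s\geq2$, the norm $\|\psi\|_s$ is finite and can be cancelled.\qed

\section{Optimality for \texorpdfstring{$\ell^1$}{l1}-potentials}
\label{sec:opt}
It remains to examine equality in~\eqref{max} for $p=1$.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Suppose that $D_V\psi=\la\psi$ with $0\neq\psi\in\cH$ and
$h_\infty\|V\|_1=1$. The sequence $|\psi_n|$ attains its maximum. At any
maximum point $n$, both inequalities in~\eqref{max} are equalities, so
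\[
 |T_{j-n}|=h_\infty\quad\text{and}\quad|\psi_j|=\|\psi\|_\infty
 \qquad\text{whenever }v_j\neq0.
\]
Fix $j$ with $v_j\neq0$. By the second identity, $j$ is itself a maximum
point. We may therefore take $n=j$ in the first, which gives
$|T_0|=h_\infty\geq|T_1|$.

For the converse we use the potential of \cite[Thm.~5]{CIKS}. Let
$|T_0|=h_\infty$, and put $v_0:=-h_\infty^{-2}T_0^*$ and $v_n:=0$ for
$n\neq0$. Then $h_\infty\|V\|_1=1$. Take a non-zero $f\in\cH$ supported at
the origin with $T_0^*T_0f_0=h_\infty^2f_0$. By~\eqref{kernel}, $VRf=-f$,
so $(D_V-\la)Rf=0$.
\end{proof}

\begin{Remark}
As observed in~\cite{CIKS}, the case $|T_0|<|T_1|$ does occur. For
instance, let $m=0$ and $\la=\ii(t-t^{-1})$ with $0<t<1$. Taking $a=b$, we
have $z=\la$ and $w=\ii t$, and \eqref{kernel} gives
$|T_1|/|T_0|=t\sqrt{1+t^2}$. This exceeds $1$ when $t$ is close to $1$. At
such points the bound $h_\infty\|V\|_1\geq1$ is never attained.
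\end{Remark}

\end{document}
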